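\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}
\title{On the Gap to Shannon Capacity in the Simulation of\\ Finite--State Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Upper bounds are derived on the rate at which a two--party protocol with finite
memory can be reliably simulated over a noisy channel. Two--state protocols are
known to be simulable at the Shannon capacity, and the general finite--state case
has been open. We show that three states already force a strictly smaller rate,
over every discrete memoryless channel with positive capacity and positive
transition probabilities, even with noiseless feedback and shared randomness. The
same holds for Markovian protocols of order two. Neither the number of states nor
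the order can be reduced. For the binary symmetric channel, the relative loss stays
bounded away from zero as the crossover probability tends to $1/2$. We also obtain
an analogous result for the peak--limited Gaussian channel.
\end{abstract}

\section{Introduction}

In the early nineties, Schulman \cite{Schulman92} showed that any two--party
protocol can be carried out reliably over a noisy channel at the price of a constant
factor in its length. The best attainable rate, called the interactive capacity, was
first studied by Kol and Raz \cite{KR13}, and then by Haeupler \cite{Haeupler14},
Ben--Yishai {\it et al.} \cite{BKOS19}, Aggarwal and Mukherjee \cite{AM24}, and
others. The converse theorems of \cite{KR13} and \cite{EKPS23} concern protocols in
which the parties do not alternate bit by bit, and whose memory grows with their
length.

For protocols with finite memory, the known results point in the opposite direction.
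Ben--Yishai, Shayevitz and Kim studied first--order Markovian protocols
\cite{BSK17} and proved that they can be simulated at the full Shannon capacity $C$
\cite{BSK18}. Ben--Yishai, Kim, Oshman and Shayevitz \cite{BKOS20} extended this to
all two--state protocols and to rich families with more states. The method is to cut
a protocol of length $n$ into about $\sqrt n$ blocks. Once the state at the start of
each block is known, the blocks can be run side by side, and the bits due in each
round can be protected by an ordinary block code. With two states, every round acts
on the state as the identity, a swap, or a constant. The initial states of the
blocks are then found with $O(\log n)$ bits per block, by locating the last constant
and exchanging the parities of the later swaps.

These results leave open whether {\it every} finite--state protocol can be simulated
at rate $C$. We know of no earlier upper bound below $C$ for any finite--state
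family. In this paper, we answer the question in the negative and locate the
threshold. Over any discrete memoryless channel (DMC) with positive transition
probabilities and $C>0$, all $M$--state protocols can be simulated at rate $C$ if
and only if $M\le 2$, and all Markovian protocols of order $m$ can be so simulated
if and only if $m\le 1$.

One step of our argument parallels the method of Merhav \cite{Merhav13}, who revisited a converse
theorem of Ziv \cite{Ziv80} for an individual sequence, a DMC and an $M$--state
decoder. There, the sequence is cut into $\ell$--blocks, each tied to its past only
by the state. The data processing inequality is applied conditionally on that state,
and the conditioning is then removed at a cost of $O(\log M)/\ell$ per symbol. A
finite--state protocol is likewise an individual sequence, of transmission
functions, facing a random channel, and we too condition on the state. The difference lies
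in removing the conditioning, because now neither party knows the state. We show
that whatever a party reveals before learning the state uses up slack in the data
processing inequality. We also show that the state at the end of a block cannot be
learned before a fixed fraction of the block has been revealed. A scheme with little
slack must therefore treat the blocks one after the other, and the noise makes this
too slow.

Several ingredients are borrowed. Information sent about a branch that is not
taken is also the source of the loss in \cite{KR13} and in the heuristic argument of
\cite{Haeupler14}. The conditional independence of the inputs given the transcript
is standard \cite{KN97}. The hardness of computing products in non--commutative
groups \cite{RTT98} is behind our examples, and we quantify it by the
Cauchy--Schwarz method for discrepancy \cite{CG88}. The bound on the drift of a
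log--posterior goes back to Burnashev \cite{Burnashev76}.

Our concern here is the existence of a gap. The explicit gap that we obtain is
extremely small, and we do not determine the exact capacity of any family with three
or more states.

Section 2 defines the model. Section 3 gives the data processing inequality, and
Section 4 turns it into a rate bound for protocols with a certain mixing property.
Section 5 verifies this property for a three--state family and for a second--order
Markovian family. Section 6 treats the Gaussian channel.

\section{Problem Formulation and Notation}

Random variables are written in capital letters, and $Y^t$ stands for
$(Y_1,\ldots,Y_t)$. Logarithms are natural, rates are in nats per channel use, and
the minimum of an empty set of times is $\infty$.

An $M$--state protocol of length $n$ consists of a set $\calS$ of $M$ states, an
initial state $s_0$, a next--state function $g:\calS\times\{0,1\}\to\calS$, and
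transmission functions $\psi_1,\ldots,\psi_n:\calS\to\{0,1\}$. Its transcript
$\tau^n$ is generated by
\begin{equation}
\tau_j=\psi_j(s_{j-1}),\qquad s_j=g(s_{j-1},\tau_j),\qquad j=1,\ldots,n.
\end{equation}
Both parties know $g$ and $s_0$. Alice {\it owns} the odd rounds and Bob owns the
even ones, and $\psi_j$ is known only to the owner of round $j$. The protocol is
{\it Markovian of order $m$} if its state consists of the last $m$ transcript bits.

The parties communicate over a DMC $\{P(y|x)\}$ with finite alphabets, positive
transition probabilities and capacity $C>0$. Let
\begin{equation}
\kappa=\max_{x,x',y}\frac{P(y|x)}{P(y|x')},\qquad
C_1=\max_{x,x'}D\big(P(\cdot|x)\,\|\,P(\cdot|x')\big),
\end{equation}
so that $C\le C_1\le\ln\kappa$. A {\it scheme} uses the channel $N$ times in total.
We allow noiseless feedback, so both parties see all the outputs $Y_1,\ldots,Y_N$.
The speaker at time $t$ is determined by $Y^{t-1}$ and the shared randomness. The
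symbol sent may depend on these, on the speaker's transmission functions, and on the
speaker's private randomness. Schemes with a fixed order of speakers and no feedback
are a special case. At the end, each party estimates the transcript, and an error
occurs if either estimate is wrong.

A rate $R$ is achievable for a family of protocols if there are schemes with
$\liminf_{n\to\infty}(n\ln2)/N\ge R$ whose error probability, maximized over the
family, tends to zero. The capacity of the family is the supremum of these rates.

Our bounds are proved for {\it selector protocols}. Here two maps
$h,e:\calS\to\{0,1\}$ are fixed, round $j$ is described by a pair of bits
$u_j=(u_j(0),u_j(1))$, and
\begin{equation}
\psi_j(s)=u_j(h(s))\oplus e(s).
\end{equation}
Thus the state selects which of the two bits is needed. We draw $U_1,\ldots,U_n$
independently and uniformly from $\{0,1\}^2$, and we denote the average error
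probability by $P_{\rm e}$. The shared randomness can be fixed without increasing
$P_{\rm e}$, and we do so. Write $S_j$ for the states, $T_j$ for the transcript
bits, and
\[
Z_j=h(S_{j-1}),\qquad V_j=U_j(1-Z_j)
\]
for the {\it selector} and the {\it unused bit}. The map $U^n\mapsto(T^n,V^n)$ is a
bijection, so $T^n$ and $V^n$ are independent and uniform.

Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(F1)] Given $Y^t$, Alice's pairs and private randomness are independent of
Bob's. Indeed, the likelihood of $Y^t$ is a product of factors, each involving only
one party.
\item[(F2)] Given $Y^{t-1}$ and any event concerning $U^n$, the law of $Y_t$ is a
mixture of the laws $P(\cdot|x)$. Any two such mixtures have likelihood ratio at
most $\kappa$ and divergence at most $C_1$. By Bayes' rule, one channel use changes
a posterior probability by a factor between $1/\kappa$ and $\kappa$.
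\end{itemize}

Finally, let $\calF_{j,t}$ be the $\sigma$--field generated by $Y^t$ and by
$U_{j-2},U_{j-4},\ldots$, the earlier pairs of the owner of round $j$. Define
\begin{align}
q_{j,t}(u)&=\Pr\{U_j=u\,|\,\calF_{j,t}\}, &
\beta_{j,t}&=\max_u|4q_{j,t}(u)-1|,\\
p_{j,t}(z)&=\Pr\{Z_j=z\,|\,\calF_{j,t}\}, &
\pi_{j,t}&=\min\{p_{j,t}(0),p_{j,t}(1)\}.
\end{align}
The {\it bias} $\beta_{j,t}\in[0,3]$ measures how much of round $j$ has been
revealed by time $t$, and $\pi_{j,t}$ measures the uncertainty about its selector.
By (F1), $q_{j,t}$ is also the conditional law of $U_j$ given $(U^{j-1},Y^t)$. For a
distribution $q$ on $\{0,1\}^2$, we write $D(q)=\ln4-H(q)$.

\section{A Data Processing Inequality Conditioned on the State}

Our first result applies to all selector protocols.

\begin{theorem}
Consider a selector protocol and a scheme as in Section 2. For each $j$, let
$\omega_j\le N$ be a stopping time of $\{\calF_{j,t}\}_{t\ge0}$. Then
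\begin{equation}
\label{dpi}
\sum_{j=1}^n\bE\{\pi_{j,\omega_j}D(q_{j,\omega_j})\}\le\Gamma,\qquad
\mbox{where }\ \Gamma=NC-(1-2P_{\rm e})\,n\ln2+\ln2 .
\end{equation}
\end{theorem}

The quantity $\Gamma$ is the slack in the ordinary data processing inequality, and
it is $o(n)$ for schemes whose rate tends to $C$. Such schemes can therefore reveal
almost nothing about a typical round while its selector is still in doubt. It is
important that each round may be examined at its own random time.

\vspace{0.3cm}
\noindent{\it Proof of Theorem 1.}
Write $Y=Y^N$. Given $Y$, resample Alice's pairs and private randomness from their
conditional law, and let $\tilde T$ be the estimate that she would then produce. By
(F1), $\tilde T$ and Bob's estimate have the same joint law as the two actual
estimates. Hence
\begin{equation}
\label{ttilde}
\Pr\{\tilde T\ne T^n\}\le2P_{\rm e},
\end{equation}
and Fano's inequality gives $I(T^n;Y)\ge(1-2P_{\rm e})n\ln2-\ln2$. Since
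\[
I(T^n;Y)+I(V^n;Y|T^n)=I(U^n;Y)\le NC,
\]
we obtain
\begin{equation}
\label{slack}
\Gamma\ge I(V^n;Y|T^n)=\sum_{j=1}^n\big[\ln2-H(V_j|Y,T^n,V^{j-1})\big]
\ge\sum_{j=1}^n\big[\ln2-H(V_j|Y,U^{j-1},T_j)\big].
\end{equation}
The last step holds because $(U^{j-1},T_j)$ is a function of $(T^n,V^{j-1})$.

For $z\in\{0,1\}$ and $U$ distributed according to $q$, let
$D_z(q)=\ln2-H(U(1-z)|U(z))$. These functions are nonnegative and convex, and
\[
D_0(q)+D_1(q)\ge D(q).
\]
The $j$--th term on the right of (\ref{slack}) equals $\bE D_{Z_j}(q_{j,N})$. Given
$U^{j-1}$, which determines the state and hence $Z_j$, the process $q_{j,t}$ is a
martingale in $t$. Optional stopping and Jensen's inequality give
$\bE D_{Z_j}(q_{j,N})\ge\bE D_{Z_j}(q_{j,\omega_j})$.

We now remove the conditioning on the state. Since $q_{j,\omega_j}$ is
$\calF_{j,\omega_j}$--measurable,
\[
\bE D_{Z_j}(q_{j,\omega_j})=\bE\sum_{z}p_{j,\omega_j}(z)D_z(q_{j,\omega_j})
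\ge\bE\{\pi_{j,\omega_j}D(q_{j,\omega_j})\}.
\]
Summing over $j$ yields (\ref{dpi}). $\Box$

\section{Rate Bounds for Mixing Protocols}

We call a family of selector protocols {\it mixing} if there are numbers
$\mu_0,\mu_1\ge1/3$, with $\mu_0+\mu_1=1$, that have the following property. For
every positive multiple $\ell$ of $4$, every initial state, every $z\in\{0,1\}$, and
all $[0,1]$--valued functions $f$ and $f'$,
\begin{equation}
\label{mix}
\Big|\bE\Big\{f(U_1,U_3,\ldots,U_{\ell-1})\,f'(U_2,U_4,\ldots,U_\ell)\,
\big(\ind\{h(S_\ell)=z\}-\mu_z\big)\Big\}\Big|\le e^{-\ell/30}.
\end{equation}
The numerical constants are chosen to fit the examples of Section 5.

\begin{theorem}
There is an absolute constant $K$ such that the capacity of every mixing family,
over every channel as in Section 2, is at most $C/(1+\delta)$, where
\begin{equation}
\label{delta}
\delta=\exp\left\{-K(1+\ln\kappa)\frac{C_1}{C}\right\}.
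\end{equation}
\end{theorem}

For the binary symmetric channel with crossover probability $p<1/2$, we have
$\kappa=(1-p)/p$ and $C_1/C\le2(\ln\kappa)/(1-2p)$. So $\delta$ is bounded away from
zero on every interval $p_0\le p<1/2$ with $p_0>0$. The positivity of the transition
probabilities cannot simply be dropped: over an erasure channel with feedback,
repeating each bit until it arrives achieves rate $C$.

The proof follows the rightmost round whose selector is nearly known. We cut the
channel time into blocks of $k$ uses and show that this front advances by at most
$r$ rounds per block, apart from advances that are paid for by the slack $\Gamma$.
The point is that $r$ does not depend on $k$.

\vspace{0.3cm}
\noindent{\it Proof of Theorem 2.}
Consider schemes with $n\to\infty$ and $P_{\rm e}\to0$. We may assume $N\le2n/C$,
since otherwise the rate is below $C/2$. Let $\gamma=1/30000$, let $r$ be the least
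multiple of $4$ with $r\ge120\ln(72\kappa/\gamma)$, and put
\begin{equation}
\label{constants}
k=\left\lceil\frac{8r}{C}\right\rceil,\qquad
\gamma'=\exp\left\{-\frac{\ln(2\kappa/\gamma)+2kC_1}{\gamma}\right\}<\gamma .
\end{equation}
For each round, define two stopping times and the largest bias up to the second one:
\[
\alpha_j=\min\{t\le N:\pi_{j,t}<\gamma\},\qquad
\omega_j=N\wedge\min\{t\le N:\pi_{j,t}<\gamma'\},\qquad
B_j=\max_{t\le\omega_j}\beta_{j,t}.
\]
By (\ref{ttilde}), $Z_j$ can be guessed from $Y^N$ with error probability at most
$2P_{\rm e}$. On $\{\alpha_j=\infty\}$, such a guess errs with conditional
probability at least $\gamma$. Therefore
\begin{equation}
\label{never}
\Pr\{\alpha_j=\infty\}\le2P_{\rm e}/\gamma .
\end{equation}

\vspace{0.1cm}
\noindent{\it Step 1: Little is revealed before $\omega_j$.}
If $\omega_j\ge1$, then $\pi_{j,\omega_j}\ge\gamma'/\kappa$ by (F2). If
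$\omega_j=0$, then $D(q_{j,\omega_j})=0$. Pinsker's inequality gives
$\beta_{j,t}^2\le8D(q_{j,t})$, and $\beta_{j,t}$ is a nonnegative submartingale. By
Doob's $L^2$ inequality,
\[
\bE B_j^2\le4\,\bE\beta_{j,\omega_j}^2
\le\frac{32\kappa}{\gamma'}\,\bE\{\pi_{j,\omega_j}D(q_{j,\omega_j})\}.
\]
Theorem 1 and the Cauchy--Schwarz inequality now give
\begin{equation}
\label{bias}
\sum_{j=1}^n\bE B_j\le\sqrt{32\kappa n\Gamma/\gamma'} .
\end{equation}

\vspace{0.1cm}
\noindent{\it Step 2: Doubt is not removed quickly.}
Call round $j$ {\it fast} if $1\le\alpha_j\le N$ and
$\omega_j<(\alpha_j+k)\wedge N$. On $\{1\le\alpha_j\le N\}$, consider
\[
\Lambda_t=-\ln p_{j,t}(0)-\ln p_{j,t}(1),\qquad t\ge\alpha_j .
\]
By (F2), $\Lambda_{\alpha_j}\le\ln(2\kappa/\gamma)$. The conditional mean of the
increment of $-\ln p_{j,t}(z)$ is the divergence between the law of $Y_t$ given
$\calF_{j,t-1}$ and its law given, in addition, $Z_j=z$. It lies in $[0,C_1]$, again
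by (F2). So $\Lambda_t$ is a nonnegative submartingale with drift at most $2C_1$. If
$j$ is fast, then $\Lambda_t$ exceeds $\ln(1/\gamma')$ within $k$ steps of
$\alpha_j$. By Doob's maximal inequality,
\begin{equation}
\label{fast}
\Pr\{j\mbox{ is fast}\}\le\frac{\ln(2\kappa/\gamma)+2kC_1}{\ln(1/\gamma')}=\gamma .
\end{equation}

\vspace{0.1cm}
\noindent{\it Step 3: The selector is not learned across an unrevealed block.}
Fix $j>r$ and write $\alpha=\alpha_j$. For each $m\ge0$ with $\ell_m=2^mr<j$,
consider the block of rounds $I_m=\{j-\ell_m,\ldots,j-1\}$. Let $\theta_m$ be the
first time $t$ at which the sum of $\beta_{i,t}$, over the rounds $i\in I_m$ that
belong to the owner of $j$, exceeds $\ell_m/240$. Define $\theta'_m$ in the same way
for the other party. Call $j$ {\it premature} if $\alpha<\theta_m\wedge\theta'_m$
for some $m$. We claim that
\begin{equation}
\label{premature}
\Pr\{j\mbox{ is premature}\}\le4\gamma .
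\end{equation}

Let $E_m$ be the event that $m$ is the least such index. On $\{\alpha<\infty\}$, let
$z^*$ be the value with $p_{j,\alpha}(z^*)<\gamma$, and put
$\chi=\ind\{Z_j=z^*\}-\mu_{z^*}$. We have
$\Pr\{\alpha<\infty,\,Z_j=z^*\}\le\gamma$, and the events $E_m$ are disjoint. Since
$\mu_{z^*}\ge1/3$,
\begin{equation}
\label{third}
\tfrac13\Pr\{j\mbox{ is premature}\}\le\gamma+\sum_m\big|\bE\{\ind_{E_m}\chi\}\big| .
\end{equation}

Fix $m$, write $\ell=\ell_m$, and condition on $U^{j-\ell-1}$. This fixes the state
at the start of $I_m$. Let $a$ be the collection of pairs in $I_m$ that belong to
the owner of $j$, and let $b$ be the collection of the remaining pairs in $I_m$.
Then:
\begin{itemize}
\item $Z_j$ is a function of $(a,b)$;
\item $\alpha$, $z^*$ and $\theta_0,\ldots,\theta_m$ are functions of $(a,Y^N)$;
\item $\theta'_0,\ldots,\theta'_m$ are functions of $(b,Y^N)$.
\end{itemize}
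The posterior density of $(a,b)$ given $Y^t$, relative to the uniform law, is
$L_t(a)L'_t(b)$. Each factor is the product of $4q_{i,t}(U_i)\le e^{\beta_{i,t}}$
over the corresponding rounds. Hence, using (F2) for the last step before
$\theta'_m$,
\begin{equation}
\label{densities}
L_\alpha(a)\le e^{\ell/240}\ \mbox{ if }\alpha<\theta_m,\qquad
L'_{\theta'_m\wedge N}(b)\le\kappa e^{\ell/240}.
\end{equation}

Let $\bar\bE$ denote expectation when $Y^N$ keeps its conditional law given
$U^{j-\ell-1}$, while $a$ and $b$ are uniform and independent of each other and of
$Y^N$. Under $\bar\bE$, the process $L'_t(b)$ is a martingale. The variable
$\ind_{E_m}\chi$ is determined by $a$, $b$ and the outputs up to time $\alpha$, and
it vanishes unless $\alpha<\theta'_m$. A change of measure followed by optional
stopping gives
\begin{equation}
\label{change}
\bE\{\ind_{E_m}\chi\,|\,U^{j-\ell-1}\}
=\bar\bE\{\ind_{E_m}\chi\,L_\alpha(a)L'_\alpha(b)\}
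=\bar\bE\{\ind_{E_m}\chi\,L_\alpha(a)L'_{\theta'_m\wedge N}(b)\}.
\end{equation}

Now fix $Y^N$ as well. Split the last expectation according to the value of $z^*$
and of the set $G=\{m'<m:\alpha<\theta_{m'}\}$. Both are functions of $a$, and there
are at most $2^{m+1}$ cases. In each case, with the convention that an empty maximum
is $0$,
\[
\ind_{E_m}=\ind\{\alpha<\theta_m\}\Big[\ind\{\alpha<\theta'_m\}
-\ind\Big\{\alpha<\theta'_m\wedge\max_{m'\in G}\theta'_{m'}\Big\}\Big].
\]
By (\ref{densities}), we are left with at most $2^{m+2}$ terms of the form
\begin{equation}
\label{stair}
\pm\,\kappa e^{\ell/120}\;\bE_{a,b}\Big\{f(a)f'(b)\,\ind\{\alpha(a)<\vartheta(b)\}\,
\big(\ind\{Z_j=z\}-\mu_z\big)\Big\},
\end{equation}
where $f$ and $f'$ take values in $[0,1]$ and $\vartheta$ is a function of $b$. In
the Appendix, we deduce from (\ref{mix}) that the expectation in (\ref{stair}) is at
most $3e^{-\ell/60}$ in absolute value. Consequently,
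\[
\sum_m\big|\bE\{\ind_{E_m}\chi\}\big|\le12\kappa\sum_{m\ge0}2^me^{-2^mr/120}
\le24\kappa e^{-r/120}\le\gamma/3 .
\]
Together with (\ref{third}), this proves (\ref{premature}).

\vspace{0.1cm}
\noindent{\it Step 4: The front.}
Call round $j$ {\it regular} if $j>r$, $\alpha_j<\infty$, and $j$ is neither fast
nor premature. All biases vanish at time $0$, so a round $j>r$ with $\alpha_j=0$ is
premature. A regular round therefore satisfies $\alpha_j\ge1$ and
$\omega_j\ge(\alpha_j+k)\wedge N$. Put
\[
W_j=B_j+3\cdot\ind\{j\mbox{ is not regular}\}.
\]
By (\ref{never}), (\ref{bias}), (\ref{fast}) and (\ref{premature}),
\begin{equation}
\label{wsum}
\sum_{j=1}^n\bE W_j\le\sqrt{32\kappa n\Gamma/\gamma'}+3r+15\gamma n
+6nP_{\rm e}/\gamma .
\end{equation}

Let $F(t)$ be the largest regular $j$ with $\alpha_j\le t$, or $0$ if there is none.
This function is nondecreasing, and $F(0)=0$. We claim that, for every realization
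and every $t\ge0$,
\begin{equation}
\label{advance}
F(t+k)-F(t)\le r+480\sum_{F(t)<i\le F(t+k)}W_i .
\end{equation}
Let $j=F(t+k)$, and suppose that $j-F(t)>r$. Take the largest $m$ with
$\ell_m\le j-1-F(t)$. Then $2\ell_m\ge j-F(t)$, and $I_m$ lies to the right of
$F(t)$. Every regular $i\in I_m$ thus has $\alpha_i>t$, and so
\[
\omega_i\ge(t+k)\wedge N\ge\alpha_j .
\]
It follows that $\beta_{i,t'}\le W_i$ for all $t'\le\alpha_j$. The same bound holds
trivially for the rounds that are not regular. Since $j$ is not premature, we have
$\theta_m\wedge\theta'_m\le\alpha_j$. Therefore
\[
\sum_{i\in I_m}W_i\ge\frac{\ell_m}{240}\ge\frac{j-F(t)}{480},
\]
which proves (\ref{advance}).

Sum (\ref{advance}) over $t=0,k,2k,\ldots$ with $t<N$. No round beyond $F(N)$ is
regular, so $n-F(N)\le\sum_jW_j$. We obtain
\begin{equation}
\label{total}
n\le r\lceil N/k\rceil+481\sum_{j=1}^nW_j .
\end{equation}
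Here $r\lceil N/k\rceil\le n/4+r$, by the choice of $k$, and
$481\cdot15\gamma<1/4$. Taking expectations in (\ref{total}), using (\ref{wsum}) and
letting $n\to\infty$, we get
\[
\liminf_{n\to\infty}\frac{\Gamma}{n}\ge\frac{\gamma'}{32\cdot962^2\,\kappa}
\ge\delta_0,\qquad\mbox{where }\ \delta_0=\frac{\gamma'}{3\cdot10^7\kappa}.
\]
By the definition of $\Gamma$, this means $\liminf NC/n\ge\ln2+\delta_0$, so the
rate is at most $C/(1+\delta_0)$. Finally, $r=O(1+\ln\kappa)$ and
$C\le C_1\le\ln\kappa$. Hence (\ref{constants}) gives
$\ln(1/\delta_0)\le K(1+\ln\kappa)C_1/C$ for an absolute constant $K$. $\Box$

\section{Three--State Protocols and Markovian Protocols}

We now come to the main result.

\begin{theorem}
Consider a DMC with positive transition probabilities and capacity $C>0$, and let
$\delta>0$ be as in (\ref{delta}).
\begin{itemize}
\item[(a)] For every $M\ge3$, there is a next--state function on $M$ states for
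which the family of all protocols has capacity at most $C/(1+\delta)$.
\item[(b)] For every $m\ge2$, the family of Markovian protocols of order $m$ has
capacity at most $C/(1+\delta)$.
\end{itemize}
\end{theorem}

Both parts are sharp. Rate $C$ is achievable for all two--state protocols
\cite{BKOS20}, and these include the first--order Markovian protocols of
\cite{BSK18}.

It is instructive to compare part (a) with \cite{Merhav13}, where the state at the
start of an $\ell$--block is worth only $O(\log M)/\ell$ per symbol. If a genie
disclosed the state once every $\sqrt n$ rounds, the scheme described in the
Introduction would achieve rate $C$. Thus, in the interactive setting, side
information of vanishing rate about the state raises the capacity by a fixed amount.

\vspace{0.3cm}
\noindent{\it Proof of Theorem 3.}
It suffices to treat $M=3$ and $m=2$, since additional states or older bits can be
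ignored. By Theorem 2, we need only exhibit a mixing family of each kind.

\vspace{0.1cm}
\noindent{\it Part (a).}
Let $\calS$ be the integers modulo $3$, and take
\begin{equation}
g(s,\tau)=1+(-1)^\tau s,\qquad h(s)=\ind\{s\ne0\},\qquad e\equiv0 .
\end{equation}
The sign is immaterial when $s=0$. So, whatever the state,
\[
S_j=1+\sigma_jS_{j-1},\qquad\mbox{where }\ \sigma_j=(-1)^{U_j(1)}.
\]
Let $\ell=2d$. Let $P_i$ be the product of the last $i$ even--indexed signs among
$\sigma_1,\ldots,\sigma_\ell$, and let $Q_i$ be the product of the last $i$
odd--indexed ones, with $Q_0=1$. Then $P_1,\ldots,P_d,Q_1,\ldots,Q_d$ are
independent uniform signs. Unrolling the recursion gives
\[
S_\ell=1+\sum_{i=1}^dP_ic_i,\qquad
c_i=Q_{i-1}+Q_i\ \ (i<d),\qquad c_d=Q_{d-1}+s_0Q_d .
\]
After averaging over the bits $U_j(0)$, we may regard $f$ in (\ref{mix}) as a
function of $Q$, and $f'$ as a function of $P$.

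Let $\zeta$ be a primitive cube root of unity. Let $\tilde Q$ be an independent copy
of $Q$, with coefficients $\tilde c_i$. By the Cauchy--Schwarz inequality,
\[
\big|\bE\{ff'\zeta^{S_\ell}\}\big|^2\le\bE_P\big|\bE_Q\{f\zeta^{S_\ell}\}\big|^2
\le\bE_{Q,\tilde Q}\prod_{i=1}^d\Big|\bE_{P_i}\zeta^{P_i(c_i-\tilde c_i)}\Big| .
\]
The $i$--th factor equals $1$ if $c_i\equiv\tilde c_i$ modulo $3$, and $1/2$
otherwise. For $i<d$, given $\tilde Q$ and $Q_1,\ldots,Q_{i-1}$, the coefficient
$c_i$ takes two distinct residues with equal probability. The conditional mean of
the $i$--th factor is thus at most $3/4$, and the right--hand side is at most
$(3/4)^{d-1}$. Since
\[
\ind\{S_\ell=0\}-\tfrac13=\tfrac13\big(\zeta^{S_\ell}+\zeta^{-S_\ell}\big),
\]
the left--hand side of (\ref{mix}), with $\mu_0=1/3$ and $\mu_1=2/3$, is at most
$\frac23(3/4)^{(d-1)/2}\le(3/4)^{\ell/4}\le e^{-\ell/30}$.

\vspace{0.1cm}
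\noindent{\it Part (b).}
Let the state before round $j$ be $(T_{j-2},T_{j-1})$. Let $h$ return its second
component and $e$ its first. Over the binary field,
\begin{equation}
T_j=T_{j-2}+\xi_j+\eta_jT_{j-1},\qquad\xi_j=U_j(0),\quad\eta_j=U_j(0)+U_j(1),
\end{equation}
where the $\xi_j$ and $\eta_j$ are independent uniform bits. It follows that
$h(S_\ell)=T_\ell$ equals $\sum_{j=1}^\ell A_j\xi_j$ plus a function of $\eta^\ell$
and the initial state, where
\[
A_{\ell+1}=0,\qquad A_\ell=1,\qquad A_j=\eta_{j+1}A_{j+1}+A_{j+2}\quad(j<\ell).
\]
By backward induction, two consecutive $A_j$ are never both zero.

Let $\tilde A_j$ be computed from the same odd--indexed pairs and an independent
copy of the even--indexed ones. Applying the Cauchy--Schwarz inequality and
averaging over the odd--indexed $\xi_j$, we get
\[
\big|\bE\{ff'(-1)^{T_\ell}\}\big|^2\le\Pr\{A_j=\tilde A_j\mbox{ for all odd }j<\ell\}.
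\]
Expose the $\eta$'s of both copies in decreasing order of the index. Consider an odd
$j\ge3$ at the moment when all indices above $j+1$ have been exposed.
\begin{itemize}
\item If $A_{j+1}=1$, then $\eta_{j+1}$ makes $A_j\ne\tilde A_j$ with probability
$1/2$.
\item If $A_{j+1}=0$, then $A_j=A_{j+2}=1$ and $A_{j-1}=\eta_j$. So $A_{j-1}=1$ with
probability $1/2$, and in that case $\eta_{j-1}$ makes $A_{j-2}\ne\tilde A_{j-2}$
with probability $1/2$.
\end{itemize}
Each of the $\ell/4$ values $j=\ell-1,\ell-5,\ldots,3$ therefore produces a
disagreement with conditional probability at least $1/4$. The left--hand side of
(\ref{mix}), with $\mu_0=\mu_1=1/2$, is thus at most
$\frac12(3/4)^{\ell/8}\le e^{-\ell/30}$. $\Box$

\section{The Gaussian Channel}

The assumption of bounded likelihood ratios excludes the channel $Y_t=X_t+N_t$,
where the $N_t$ are independent standard Gaussian variables. The result nevertheless
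holds there when the inputs are confined to a closed subset of $[-A,A]$, for example
$\{-A,A\}$.

\begin{theorem}
For this channel, with capacity $C>0$ under the given input constraint, Theorems 2
and 3 hold with $\delta=\exp\{-K'A^2/C\}$, where $K'$ is an absolute constant.
\end{theorem}

The reason is that a Gaussian observation can be disclosed gradually, so that
posterior probabilities never jump over a threshold.

\vspace{0.3cm}
\noindent{\it Proof of Theorem 4.}
Realize $Y_t$ as the increment, over $[t-1,t]$, of a Brownian motion with drift
$X_t$ on that interval. The parties use only these increments. In the analysis, we
let $t$ range over the real interval $[0,N]$ and replace $Y^t$ by the whole path up
to time $t$. The added information consists of Brownian bridges that are independent
of everything else. Hence the bound $NC$ on the mutual information is unchanged. The
likelihood of the path still factorizes between the parties, so (F1) and Theorem 1
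remain valid.

All posterior probabilities are now continuous in $t$. Define $\alpha_j$,
$\omega_j$, $\theta_m$ and $\theta'_m$ with non--strict inequalities, and replace
the conditions $\alpha_j\ge1$ and $\omega_j\ge1$ by $\alpha_j>0$ and $\omega_j>0$.
The proof of Theorem 2 used $\kappa$ only to bound the overshoots at $\omega_j$,
$\alpha_j$ and $\theta'_m$. These overshoots vanish, so we may put $\kappa=1$.

It remains to bound the drift in Step 2. In the filtration $\{\calF_{j,t}\}$, the
observed path is a Brownian motion with a drift bounded by $A$ in absolute value,
with or without the further conditioning on $Z_j=z$. By Girsanov's theorem, the
divergence between the two laws over a time span $k$ is at most $2A^2k$. Step 2
therefore holds with $C_1=2A^2$. The change of measure (\ref{change}), Doob's
inequalities, the Appendix and Step 4 apply to real times without change. Taking
$k=8r/C$, where $r$ is now an absolute constant, and using $C\le A^2/2$, we obtain
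$\ln(1/\delta_0)\le K'A^2/C$. $\Box$

\section*{Appendix}

{\it The Bound on the Expectation in (\ref{stair}).}

\vspace{0.1cm}
Let $\chi(a,b)=\ind\{Z_j=z\}-\mu_z$. Then $|\chi|\le1$, and (\ref{mix}) gives
$|\bE\{f(a)f'(b)\chi\}|\le e^{-\ell/30}$ for all $[0,1]$--valued $f$ and $f'$. The
variable $a$ is uniform over $2^\ell$ values.

Choose a power of two $J$ with $e^{\ell/60}\le J<2e^{\ell/60}$, so that $J$ divides
$2^\ell$. Sort the values of $a$ by $\alpha(a)$, and divide them into $J$
consecutive groups of equal size. Let $\bar\alpha_i$ be the largest value of
$\alpha$ in group $i$, and put $\bar\alpha_0=-\infty$. For $a$ in group $i$, replace
$\ind\{\alpha(a)<\vartheta(b)\}$ by $\ind\{\bar\alpha_i<\vartheta(b)\}$.

The two indicators can differ only if
$\bar\alpha_{i-1}<\vartheta(b)\le\bar\alpha_i$. For each $b$, this happens in at
most one group, so the replacement changes the expectation by at most $1/J$. After
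the replacement, the contribution of each group has the product form covered by
(\ref{mix}). Hence
\[
\big|\bE\{f(a)f'(b)\,\ind\{\alpha(a)<\vartheta(b)\}\,\chi\}\big|
\le Je^{-\ell/30}+\frac1J\le3e^{-\ell/60}.
\]

\end{document}
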